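\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem*{remark}{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Morava $K$-Theory of Alternating Groups and Their Schur Covers}
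\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the evenness problem of Hopkins--Kuhn--Ravenel for the alternating groups and, in all large degrees, for the Schur covers. Every alternating group is good at every height. In contrast, for $m\ge36$ the double cover of $A_m$ has odd-degree classes in $2$-primary Morava $K$-theory at every height $n\ge8$. The same holds for the double covers of $\Sigma_m$ at every height $n\ge9$. The obstruction is a non-free summand of a sign-isotypic component. We find it by iterated transgression of the Schur class and identify it by a semiadditive integral.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. The complex $K$-theory of $BG$ is a completion of the representation ring, and so lies in even degrees. For the symmetric group $\Sigma_m$, the alternating group $A_m$, and their double covers $\tS_m$ and $\tA_m$, the representation rings are known from the work of Frobenius and Schur.

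At height $n$ one replaces $K$-theory by the Morava $K$-theory $K(n)$ at a prime $p$. We call $G$ \emph{$n$-even} if
\[ K(n)^{\mathrm{odd}}(BG)=0. \]
Following Hopkins--Kuhn--Ravenel \cite{HKR}, we call $G$ \emph{good} if, for every $n$, the module $K(n)^*(BG)$ is spanned by transfers of Euler classes of complex representations of subgroups. A good group is $n$-even for all $n$.

Evenness was once conjectured for all finite groups. Kriz \cite{Kriz} and Kriz--Lee \cite{KL} disproved this at odd primes with the Sylow subgroups of $GL_4(\FF_p)$, and the problem became to decide it for the basic families. Symmetric groups are good \cite{HKR,Hunton}, and Strickland's description of their Morava $E$-theory rests on their evenness \cite{Str98}. Positive results at $p=2$ include certain extraspecial groups \cite{SY} and all groups of order $32$ \cite{Schuster}.

At an odd prime, the groups $A_m$, $\tA_m$ and $\tS_m$ have the same Sylow subgroups as $\Sigma_m$, so they are good. At $p=2$ we know of no earlier result for general $m$. We show that the alternating groups and the covers behave differently.

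\medskip\noindent\textbf{Alternating groups.}
From now on $p=2$. Let $s_k$ be the number of subgroups of order $2^k$ in $(\QQ_2/\ZZ_2)^n$, and let $s_k'$ be the number of those that are not cyclic.

\begin{alphThm}[Theorem \ref{thm:good}, Corollary \ref{cor:rank}]\label{A}
Every alternating group is good. For $m\ge2$, the Morava $E$-theory $E_n^*(BA_m)$ is free and even, and its rank is the coefficient of $t^m$ in
\[ 2^{-n}\prod_{k\ge0}(1-t^{2^k})^{-s_k}+(2-2^{-n})(1+t)\prod_{k\ge2}(1-t^{2^k})^{-s_k'}. \]
\end{alphThm}

The same argument shows that every Weyl group is good at $2$.

\medskip\noindent\textbf{Schur covers.}
Let $\tS_m$ be either of the two double covers of $\Sigma_m$ in which lifts of disjoint transpositions anticommute. Let $\tA_m$ be the preimage of $A_m$.

\begin{alphThm}[Theorem \ref{thm:odd}]\label{B}
Let $m\ge36$. Then
\[ K(n)^{\mathrm{odd}}(B\tA_m)\ne0\quad(n\ge8),\qquad K(n)^{\mathrm{odd}}(B\tS_m)\ne0\quad(n\ge9). \]
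Moreover, at least one of $\tA_{28}$ and $\tS_{28}$ is not $7$-even.
\end{alphThm}

Thus a finite simple group can be good while its universal central extension fails to be even.

\begin{remark}
We do not claim that these bounds are sharp. Every finite group is $1$-even, and we do not determine the least height or the least degree at which a Schur cover has odd classes.
\end{remark}

\medskip\noindent\textbf{Isotypic components and transgression.}
Our description of the Schur class follows the work of Keidar and Ragimov on twisted alternating powers \cite{KR}. They view the class of $\tS_m$ as a higher character $\sgn^{(1)}$, whose transgression is an ordinary character on each centralizer. They then study isotypic components of permutation representations through transchromatic characters and semiadditive integrals. Their results are formulas for dimensions, including a complete computation for $\sgn^{(1)}$ at height $1$.

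A dimension is an Euler characteristic and does not decide evenness. We use similar operations to compute a lattice instead of its rank. The proof of Theorem \ref{B} has three steps.
\begin{enumerate}
\item Transgressing $\sgn^{(1)}$ four times, along a basis of the Hamming code, cuts out a centralizer $\Gamma\subseteq\tS_{28}$. Let $\Gamma_0$ be its even part.
\item If $\Gamma$ and $\Gamma_0$ are both $3$-even, then the sign-isotypic component of $E_3^0(B\Gamma_0)$ is free.
\item A transfer and a semiadditive integral split an explicit module off this component. This module is governed by the invariants of the antipodal involution of a $7$-dimensional cube, and it is not free.
\end{enumerate}

Several ingredients are due to others. The passage to centralizers is the theorem of Barthel--Stapleton \cite{BS}, and the second step is a form of Kriz's criterion \cite{Kriz}. Binary codes were related to abelian subgroups of spin groups by Wood \cite{Wood}. Describing a lattice by congruences in codimension one is familiar from \cite{GKM}. The final depth argument is a standard one in modular invariant theory \cite{ES}.

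\subsection{Organization}
Section \ref{sec:prelim} collects facts on evenness, characters and the Schur class. Section \ref{sec:alt} proves Theorem \ref{A}. Section \ref{sec:sign} carries out the three steps above, and Section \ref{sec:covers} deduces Theorem \ref{B}. Appendix \ref{app} contains the commutative algebra.

\subsection{Conventions}
\begin{enumerate}
\item $E=E_n$ is the Morava $E$-theory of a formal group of height $n\ge1$ over $\overline\FF_2$. Its formal group law is $+_F$, and $E^0=W(\overline\FF_2)[[u_1,\dots,u_{n-1}]]$.
\item A finite group $G$ is $n$-even if and only if $E^*(BG)$ is even and free of finite rank; see \cite[\S3]{Str98}. We use this without comment.
\item We put $\Lambda=\ZZ_2^n$ and $V=\Hom(\Lambda,\FF_2)$, and write $V^\times=V\setminus\{0\}$. The set $\Hom(\Lambda,G)$ is the set of commuting $n$-tuples of elements of $2$-power order.
\item The parity of a permutation $g$, or of a lift of it, is $|g|\in\{0,1\}$.
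\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We first record closure properties of goodness and evenness. We then recall the character theory that we need, and the commutator rules in $\tS_m$.

\subsection{Good groups and even groups}

\begin{recollection}[{\cite[Theorem E]{HKR}}]\label{rec:good}
Abelian groups are good, and good groups are closed under products and under $G\mapsto G\wr C_2$. A group with a good subgroup of odd index is good, since the transfer is surjective. In particular, $\Sigma_k$ and $C_2\wr\Sigma_k$ are good.
\end{recollection}

\begin{lemma}\label{lem:central}
Let $H$ be a finite $2$-group, and suppose that $H=H_0C$ with $H_0$ a subgroup and $C$ a central subgroup. Then $H$ is $n$-even if and only if $H_0$ is.
\end{lemma}

\begin{proof}
By the K\"unneth theorem we may replace $H_0$ by $H_0\times C$. The kernel of $H_0\times C\to H$ is central and projects injectively to $C$. Filtering this kernel, we reduce to comparing a group $G$ with $G/Z$, where $Z$ is central of order $2$ and some character $\psi\colon G\to U(1)$ is non-trivial on $Z$.

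In that case $BG$ is the circle bundle of $L^2\otimes\psi^{-2}$ over $B(G/Z)\times BU(1)$, where $L$ is the universal line bundle. Let $t$ be the Euler class of $L$. Modulo the nilpotent Euler class of $\psi^2$, the Euler class of $L^2\otimes\psi^{-2}$ is a unit times $t^{2^n}$. By Weierstrass division and the Gysin sequence, $K(n)^*(BG)$ is a sum of $2^n$ even shifts of $K(n)^*(B(G/Z))$.
\end{proof}

The next lemma is the form of Kriz's criterion that we use.

\begin{lemma}\label{lem:free}
Let $H\subseteq G$ have index $2$, and suppose that both groups are $n$-even. Let $\sigma$ be the involution of $M=E^0(BH)$ induced by $G/H$. Then $(1-\sigma)M$ is a free $E^0$-module.
\end{lemma}

\begin{proof}
Let $E'=E/(u_1,\dots,u_{n-1})$ and $W=W(\overline\FF_2)$. Let $X\to BG$ be the circle bundle of the non-trivial complex character of $G/H$. By the Gysin sequence, $E'^1(X)$ embeds in $E'^0(BG)$, so it is a free $W$-module.

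The space $X$ is also the mapping torus of $\sigma$ on $BH$. The Wang sequence therefore gives
\[ E'^1(X)\cong\bigl(M/(1-\sigma)M\bigr)\otimes_{E^0}W. \]
The rank of this module is $\frac12(\operatorname{rank}M+\operatorname{trace}\sigma)$. The trace is an integer, so this is also the generic rank of $M/(1-\sigma)M$ over the local domain $E^0$. Hence the minimal number of generators of $M/(1-\sigma)M$ equals its generic rank, and it is free. Thus $(1-\sigma)M$ is a direct summand of $M$.
\end{proof}

\subsection{Characters and semiadditive integrals}

\begin{theorem}[Barthel--Stapleton \cite{BS}]\label{thm:centralizer}
Let $G$ be $n$-even and let $0\le r<n$. The centralizer of any commuting $r$-tuple of elements of $2$-power order is $(n-r)$-even.
\end{theorem}

\begin{proof}
We recall the argument, to keep track of heights. By transchromatic character theory \cite{Sta,Lur}, base change to the $K(n-r)$-local splitting algebra turns $E_n^{BG}$ into the cochains on $\coprod_{[\gamma]}BC_G(\gamma)$. Here $\gamma$ runs over the conjugacy classes of such $r$-tuples. By \cite{BSY}, the splitting algebra maps to a Morava $E$-theory $E_{n-r}(k)$ over some algebraically closed field $k$. Therefore
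\[ E_{n-r}(k)\otimes_{E_n}E_n^{BG}\simeq\prod_{[\gamma]}E_{n-r}(k)^{BC_G(\gamma)}. \]
The left side is even and free, and hence so is each factor on the right.
\end{proof}

\begin{recollection}[{\cite{Dri,Str97}}]\label{rec:level}
Let $R$ be the $E^0$-algebra classifying Drinfeld level structures $v\mapsto x_v$ from $V$ to the $2$-torsion of the formal group. It is finite and free over $E^0$, and is generated by the $x_v$. It is a regular local ring, with maximal ideal $\mm$, and the $x_v$ for $v$ in any basis of $V$ form a regular system of parameters.

In particular, the $x_u$ with $u\in V^\times$ are pairwise non-associate primes, and $x_v-x_w$ is a unit multiple of $x_{v+w}$. The series $[2](t)$ is a unit multiple of $\prod_v(t-x_v)$. Hence
\[ \delta:=\prod_{u\in V^\times}x_u\quad\text{is a unit multiple of }2. \]
\end{recollection}

\begin{recollection}\label{rec:characters}
Let $G$ be a finite $2$-group. A class $f\in E^0(BG)$ has a character $\gamma\mapsto f(\gamma)$. This is a conjugation-invariant function on $\Hom(\Lambda,G)$, with values in a field containing $R$. The character map is a ring homomorphism, natural in $G$. It has the following properties, of which the first three are from \cite{HKR}.
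\begin{enumerate}
\item Its kernel is the $2$-power torsion. It is equivariant for $\operatorname{Aut}(\Lambda)$, which acts on the values by field automorphisms.
\item The Euler class of the complex character given by $\chi\colon G\to\FF_2$ has value $x_{\chi\circ\gamma}$ at $\gamma$.
\item Let $H\subseteq G$ be normal. Then $(\tr_H^Gf)(\gamma)=\sum_{g\in G/H}f(g^{-1}\gamma g)$ if $\gamma$ lands in $H$, and the value is $0$ otherwise.
\item Let $\pi\colon G\to\overline G$ be surjective. The semiadditive integral $\int_\pi\colon E^0(BG)\to E^0(B\overline G)$ is $E^0$-linear and satisfies
\[ \Bigl(\int_\pi f\Bigr)(\overline\gamma)=\frac1{|\ker\pi|}\sum_{\pi\circ\gamma=\overline\gamma}f(\gamma). \]
\end{enumerate}
Property (4) is the compatibility of characters with integrals. See \cite[Remarks 7.4.8, 7.4.9]{Lur} and \cite[Theorem A]{BM}, and also \cite{Str00}.
\end{recollection}

\subsection{Transgression of the Schur class}

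Let $z$ be the central involution of $\tS_m$. For commuting $g,h\in\Sigma_m$, define $\kappa_g(h)\in\FF_2$ by
\[ [\tilde g,\tilde h]=z^{\kappa_g(h)}, \]
where $\tilde g$ and $\tilde h$ are any lifts. The character $\kappa_g$ of $C_{\Sigma_m}(g)$ is the transgression of $\sgn^{(1)}$ at $g$. The centralizer of lifts of $g_1,\dots,g_r$ is the preimage of
\[ \bigcap_i\ker\kappa_{g_i}\ \subseteq\ C_{\Sigma_m}(g_1,\dots,g_r). \]
We use two rules, which go back to Schur \cite{Schur}; see also \cite[\S5]{KR}:
\begin{equation}\label{eq:rules}
\kappa_g(h)=|g|\,|h|\ \text{ for $g,h$ with disjoint supports},\qquad\kappa_{(12)(34)}\bigl((13)(24)\bigr)=1.
\end{equation}

\section{Permutation representations and alternating groups}\label{sec:alt}

In this section we prove Theorem \ref{A}. We decompose a tensor power of $K(n)^{BC_2}$ as a local system, as in the treatment of wreath products in \cite{HKR,Hunton}. An outer automorphism of the dihedral group then lets us halve the degree.

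\begin{lemma}\label{lem:wreath}
Let a finite group $G$ act on a finite set $\Omega$. Suppose that the stabilizer $G_f$ of every function $f\colon\Omega\to\ZZ_{\ge0}$ is good. Then $C_2^\Omega\rtimes G$ is good.
\end{lemma}

\begin{proof}
The module $K(n)^*(BC_2^\Omega)$ has a basis of monomials $\prod_\omega t_\omega^{f(\omega)}$ with $f(\omega)<2^n$. Here $t_\omega$ is the Euler class of the coordinate character $L_\omega$. The representation $\bigoplus_\omega L_\omega^{\oplus f(\omega)}$ extends to $C_2^\Omega\rtimes G_f$, and its Euler class $e_f$ restricts to the monomial of $f$.

By adjunction, the classes $e_f$ define a map of local systems on $BG$
\[ \bigoplus_{[f]}\operatorname{Ind}_{G_f}^G\Sigma^{-2\sum_\omega f(\omega)}K(n)\longrightarrow K(n)^{BC_2^\Omega}, \]
with one summand for each orbit of monomials. It is an equivalence on the fibre, and hence an equivalence. Taking global sections, we see that $K(n)^*(B(C_2^\Omega\rtimes G))$ is spanned by the transfers of the classes $e_fy$, with $y$ pulled back from $BG_f$. If $y$ is a transferred Euler class, then so is $e_fy$, by the projection formula.
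\end{proof}

For a tuple $\lambda=(\lambda_1,\dots,\lambda_r)$ of non-negative integers with sum $|\lambda|$, put
\[ \Sigma_\lambda=\prod_i\Sigma_{\lambda_i},\qquad B_\lambda=C_2\wr\Sigma_\lambda\subseteq\Sigma_{2|\lambda|},\qquad D_\lambda=B_\lambda\cap A_{2|\lambda|}. \]
The parity of an element of $B_\lambda$ is the sum of its $C_2$-coordinates.

\begin{theorem}\label{thm:good}
Every $D_\lambda$ is good. Consequently every alternating group is good.
\end{theorem}

\begin{proof}
We induct on $|\lambda|$. The case $|\lambda|=0$ is trivial.

Suppose first that some $\lambda_i$ is odd, and let $\lambda'$ be obtained by lowering it by one. The subgroup $C_2\times B_{\lambda'}\subseteq B_\lambda$ has index $\lambda_i$. Its even part is isomorphic to $B_{\lambda'}$, and so is a good subgroup of odd index in $D_\lambda$.

Now suppose that $\lambda=2\nu\ne0$. Let $P=C_2\wr C_2$, the dihedral group of order $8$. The subgroup
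\[ C_2\wr B_\nu=P\wr\Sigma_\nu\subseteq B_\lambda \]
has odd index. Let $a\colon P\to\FF_2$ be the sum of the two base coordinates, and let $\tau\colon P\to\FF_2$ be the projection to the top group. These are the two characters of $P$ whose kernel is a Klein four-group, and an automorphism of $P$ exchanges them.

Apply this automorphism in every coordinate of $P\wr\Sigma_\nu$. It exchanges the characters $\sum a$ and $\sum\tau$. The first is the parity on $B_\lambda$, and the second is pulled back from the parity on $B_\nu$. Therefore
\[ (P\wr\Sigma_\nu)\cap D_\lambda\cong C_2^{2|\nu|}\rtimes D_\nu. \]

By Lemma \ref{lem:wreath}, it remains to consider the stabilizer in $D_\nu$ of a function $f$ on $2|\nu|$ points. These points form $|\nu|$ pairs. Sort the pairs by the index $i$ of their block and by the unordered pair of values of $f$. A class of $k$ pairs with equal values contributes a factor $C_2\wr\Sigma_k$ to the stabilizer in $B_\nu$. A class of $k$ pairs with distinct values contributes a factor $\Sigma_k$. This factor acts in the same way on two sets of size $k$, so it consists of even permutations.

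The stabilizer in $D_\nu$ is thus a product of symmetric groups and one group $D_\mu$ with $|\mu|\le|\nu|<|\lambda|$. It is good by induction.

Finally, $D_{(\lfloor m/2\rfloor)}$ has odd index in $A_m$.
\end{proof}

\begin{remark}
The group $D_{(k)}$ is the Weyl group of type $D_k$. The Weyl groups of types $G_2,F_4,E_6,E_7,E_8$ contain those of types $A_1^2,B_4,D_5,D_6\times A_1,D_8$, with indices $3,3,27,63,135$. Hence all Weyl groups are good at $2$.
\end{remark}

\begin{corollary}\label{cor:rank}
The rank of $E^0(BA_m)$ is as stated in Theorem \ref{A}.
\end{corollary}

\begin{proof}
Put $F_+=\prod_k(1-t^{2^k})^{-s_k}$ and $F_-=(1+t)\prod_{k\ge2}(1-t^{2^k})^{-s_k'}$. By \cite{HKR}, the rank is the number of conjugacy classes in $\Hom(\Lambda,A_m)$. This is the number of $\Lambda$-sets of size $m$ on which $\Lambda$ acts evenly, plus the number whose automorphisms are all even.

Transitive $\Lambda$-sets correspond to finite subgroups of $(\QQ_2/\ZZ_2)^n$. All automorphisms of a $\Lambda$-set are even exactly when it has at most one fixed point and its other orbits are non-cyclic quotients of $\Lambda$. So the second number has generating function $F_-$.

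For the first number, average the sign of the action of $\ell$ over $\ell\in\Lambda/2\Lambda$. The term $\ell=0$ gives $F_+$. A non-zero $\ell$ acts oddly on a non-trivial orbit exactly when it generates that orbit. There are $c_k=2^{(n-1)k}$ such orbits of size $2^k$, for $k\ge1$. With $c_0=0$, the signed count is
\[ \prod_k(1+t^{2^k})^{-c_k}(1-t^{2^k})^{-(s_k-c_k)}=\prod_k(1-t^{2^k})^{-(s_k-2c_k+c_{k-1})}=F_-, \]
where $c_{-1}=0$ and we used $s_k-s_k'=(2^n-1)2^{(n-1)(k-1)}$ for $k\ge1$. The total is $2^{-n}F_++(1-2^{-n})F_-+F_-$.
\end{proof}

\section{A sign-isotypic component in height 3}\label{sec:sign}

Throughout this section $n=3$, so $V^\times$ has seven elements. In Section \ref{ss:group} we construct groups $\Gamma_0\subseteq\Gamma$. In Section \ref{ss:lattice} we describe a non-free module $N$. In Section \ref{ss:split} we show that $N$ would be a summand of a free module if both groups were $3$-even.

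\subsection{Transgression along the Hamming code}\label{ss:group}

Divide $28$ points into blocks of four, indexed by $u\in V^\times$. On the block $u$, with points labelled $1,2,3,4$, put
\[ y_u=(12)(34),\qquad\tau_u=(13)(24),\qquad r_u=(1324). \]
The centralizer of $y_u$ in the symmetric group of the block is the dihedral group $P_u=\langle r_u,\tau_u\rangle$, and $r_u^2=y_u$. Let $d_u\colon P_u\to\FF_2$ be the restriction of $\kappa_{y_u}$. By \eqref{eq:rules} we have $d_u(\tau_u)=1$. Also $d_u(r_u)=0$, since $y_u$ is a power of $r_u$.

The Hamming code and its dual are
\[ \cH=\Bigl\{c\in\FF_2^{V^\times}:\sum_uc_uu=0\Bigr\},\qquad\cH^\perp=\{(u(\ell))_u:\ell\in\Lambda\}. \]
They have dimensions $4$ and $3$. Every non-zero word of $\cH^\perp$ has weight $4$, so the seven coordinates are distinct non-zero functionals on $\cH$. On $\cH^\perp$ they are exactly the seven non-zero functionals.

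\begin{definition}
Let $g_1,\dots,g_4\in A_{28}$ be the elements $\prod_uy_u^{c_u}$, for $c$ in a basis of $\cH$. Their lifts commute by \eqref{eq:rules}. Let $\Gamma$ be the centralizer of these lifts in $\tS_{28}$, and let $\Gamma_0=\Gamma\cap\tA_{28}$.
\end{definition}

\begin{lemma}\label{lem:Gamma}
The group $\Gamma$ is the preimage of
\[ \overline\Gamma=\Bigl\{(h_u)\in\prod_uP_u:(d_u(h_u))_u\in\cH^\perp\Bigr\}. \]
\end{lemma}

\begin{proof}
Under the action of $\cH$, the block $u$ consists of two copies of the two-point orbit given by the coordinate $c_u$. These orbits are non-isomorphic for distinct $u$. So the centralizer of the $g_i$ in $\Sigma_{28}$ is $\prod_uP_u$. By \eqref{eq:rules}, the transgression at $\prod_uy_u^{c_u}$ restricts to $\sum_uc_ud_u$ on this group.
\end{proof}

Let $J\subseteq\Gamma_0$ consist of the elements that are even on every block. It is normal in $\Gamma$, and $\Gamma/J\cong\FF_2^{V^\times}$ has the classes of the $r_u$ as a basis. Its image in $\Sigma_{28}$ is the elementary abelian group
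\[ \overline J=\Bigl\{\prod_u\tau_u^{d_u}y_u^{\eta_u}:d\in\cH^\perp,\ \eta\in\FF_2^{V^\times}\Bigr\}. \]
Write $\pi\colon J\to\overline J$ for the projection.

We describe a homomorphism $\Lambda\to\overline J$ by its components $d_u,\eta_u\in V$. We need three facts.
\begin{enumerate}
\item[(a)] Conjugation by $r_u$ replaces $\eta_u$ by $\eta_u+d_u$ and fixes all other components.
\item[(b)] The homomorphism lifts to $J$ if and only if the tensor $\sum_ud_u\otimes\eta_u\in V\otimes V$ is symmetric. It then has eight lifts.
\item[(c)] If $\gamma\colon\Lambda\to J$ has $d_u=0$, then a lift of $r_u$ centralizes $\gamma$.
\end{enumerate}
Fact (a) is a computation in $P_u$. For (b), the rules \eqref{eq:rules} show that the commutator form of $J$ is $\sum_u(d_u\eta_u'+d_u'\eta_u)$. For (c), the image of $\gamma$ acts by powers of $r_u$ on the block $u$, and evenly on the other blocks.

\subsection{A lattice of functions}\label{ss:lattice}

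For a finite $\FF_2$-vector space $U$, let $\cO(U)$ be the $R$-algebra of functions $U\otimes V\to R$ generated by the functions
\[ \xi\longmapsto x_{(\phi\otimes1)(\xi)},\qquad\phi\in U^*. \]
Thus $\cO(\FF_2)=R[t]/\prod_v(t-x_v)$ is free of rank $8$. Since $x_{v+w}=x_v+_Fx_w$, any basis of $U$ identifies $\cO(U)$ with a tensor power of $\cO(\FF_2)$ over $R$. For a subset $Y\subseteq U\otimes V$, write $1_Y$ for its indicator function and $\cO(U)_Y$ for the ideal of functions that vanish outside $Y$.

Let $S=\cO(\FF_2^{V^\times})$. This is a ring of functions of $\eta=(\eta_u)_u$, with $\eta_u\in V$. Let $T_u$ be the automorphism of $S$ that replaces $\eta_u$ by $\eta_u+u$. Let $S'\subseteq S$ be the subring fixed by all $T_u$, and put $\Delta=\prod_u(1-T_u)$.

\begin{lemma}\label{lem:anti}
The ring $S$ is free of rank $2^7$ over $S'$. There is a unit $\omega\in S$ such that
\[ \{f\in S:T_uf=-f\text{ for all }u\}=\omega S',\qquad\Delta S=\delta\omega S'. \]
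\end{lemma}

\begin{proof}
It is enough to treat one tensor factor $\cO(\FF_2)$, with the involution $Tt=t+_Fx_u$. Put $\zeta=t\cdot Tt$. Modulo $\mm$ the ring is $\overline\FF_2[t]/t^8$ and $\zeta=t^2$. So the elements $\zeta^i$ and $\zeta^it$, for $0\le i<4$, form a basis.

We have $t-Tt=x_u\omega_u$ for a unit $\omega_u$, and necessarily $T\omega_u=-\omega_u$. For $a,b$ in the span of the $\zeta^i$ we get $(1-T)(a+bt)=x_u\omega_ub$. Hence the invariants are this span, and the image of $1-T$ is $x_u\omega_u$ times the invariants. Multiplication by $\omega_u$ identifies invariants with anti-invariants. Take $\omega=\prod_u\omega_u$.
\end{proof}

Define
\[ Z=\Bigl\{\eta:\sum_uu\otimes\eta_u\text{ is symmetric}\Bigr\},\qquad e=4\cdot1_Z,\qquad N=S'\cap S_Z. \]

\begin{lemma}\label{lem:N}
We have $e\in N$, and $N/eS'$ is supported in codimension at least $2$ in $\operatorname{Spec}R$. The module $N$ is not free over $E^0$.
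\end{lemma}

\begin{proof}
Let $Y\subseteq V\otimes V$ be the set of symmetric tensors. Split the surjection $\FF_2^{V^\times}\to V$, whose kernel is $\cH$. This gives
\[ S=\cO(V)\otimes_R\cO(\cH),\qquad S_Z=\cO(V)_Y\otimes_R\cO(\cH),\qquad e=(4\cdot1_Y)\otimes1. \]
By Lemma \ref{lem:app}, $e$ lies in $S$. Each $T_u$ preserves $Z$, so $e\in N$.

The ideals $N\subseteq S'$ and $S_Z\subseteq S$ are the annihilators of $e-4$. As $S$ is free over $S'$, it follows that $S_Z=S\otimes_{S'}N$. We obtain isomorphisms of $R$-modules
\[ N^{\oplus2^7}\cong\cO(V)_Y^{\oplus8^4},\qquad(N/eS')^{\oplus2^7}\cong\bigl(\cO(V)_Y/(4\cdot1_Y)\bigr)^{\oplus8^4}. \]
Lemma \ref{lem:app} now gives the claim on the support, and shows that the local cohomology $H^2_\mm(N)$ is non-zero. Since $R$ is finite over $E^0$, the module $N$ has depth less than $3$ over $E^0$, so it is not free.
\end{proof}

\subsection{Splitting off the lattice}\label{ss:split}

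\begin{proposition}\label{prop:core}
The groups $\Gamma$ and $\Gamma_0$ are not both $3$-even.
\end{proposition}

\begin{proof}
Suppose that they are. Let $M=E^0(B\Gamma_0)$, with its involution $\sigma$, and let $M^-=(1-\sigma)M$. By Lemma \ref{lem:free}, $M^-$ is free over $E^0$. The character of any $g\in M^-$ satisfies
\begin{equation}\label{eq:sign}
g(h^{-1}\gamma h)=(-1)^{|h|}g(\gamma)\qquad(h\in\Gamma).
\end{equation}
The element $r_u$ is odd. So by (c),
\begin{equation}\label{eq:vanish}
g(\gamma)=0\quad\text{for every $\gamma\colon\Lambda\to J$ with $d_u=0$ for some $u$.}
\end{equation}

Evaluate characters on $\overline J$ at the homomorphisms with $d_u=u$ for all $u$, and regard the result as a function of $\eta$. The algebra $E^0(B\overline J)$ is generated by Euler classes of characters. By Recollection \ref{rec:characters}(2), we obtain a surjective ring homomorphism
\[ \mathrm{ev}\colon E^0(B\overline J)\longrightarrow S. \]
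Define $E^0$-linear maps
\begin{align*}
\theta&\colon E^0(B\overline J)\to M^-,&\theta(f)&=(1-\sigma)\tr_J^{\Gamma_0}(\pi^*f),\\
\rho&\colon M^-\to S,&\rho(g)&=\mathrm{ev}\Bigl(\int_\pi g|_{BJ}\Bigr).
\end{align*}

\emph{The image of $\rho$ lies in $\delta\omega N$.}
Let $g\in M^-$ and $\overline g=\int_\pi g|_{BJ}$. By \eqref{eq:vanish} and Recollection \ref{rec:characters}(4), the restriction of $\overline g$ to $\ker(d_u)\subseteq\overline J$ has zero character, and so is zero. The kernel of this restriction is generated by the Euler class of $d_u$. Hence $\rho(g)\in x_uS$ for every $u$. The $x_u$ are non-associate primes and $S$ is free over $R$, so $\rho(g)\in\delta S$.

By (a) and \eqref{eq:sign}, we have $T_u\rho(g)=-\rho(g)$ for all $u$. By (b), the function $\rho(g)$ vanishes outside $Z$. Lemma \ref{lem:anti} now gives $\rho(g)\in\delta\omega N$.

\emph{The map $\rho$ sends $\operatorname{im}\theta$ isomorphically onto $\delta\omega eS'$.}
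By Recollection \ref{rec:characters}(3), the character of $\theta(f)$ vanishes unless $\gamma$ lands in $J$. In that case its value is
\begin{equation}\label{eq:theta}
\theta(f)(\gamma)=\sum_{h\in\Gamma/J}(-1)^{|h|}f\bigl(\pi\circ(h^{-1}\gamma h)\bigr).
\end{equation}
If $d_u=u$ for all $u$, then by (a) this value is $(\Delta\,\mathrm{ev}f)(\eta)$. Integration sums over eight lifts and divides by two, so
\[ \rho\theta(f)=e\cdot\Delta\,\mathrm{ev}(f). \]
By Lemma \ref{lem:anti}, the image of $\rho\theta$ is $\delta\omega eS'$.

Suppose that $\rho\theta(f)=0$. Then \eqref{eq:theta} vanishes whenever $d_u=u$ for all $u$. The group $\operatorname{Aut}(\Lambda)$ acts transitively on the surjections $\Lambda\to\cH^\perp$, so \eqref{eq:theta} vanishes whenever $d$ is surjective. If $d$ is not surjective, then some $d_u$ is zero and \eqref{eq:vanish} applies. Thus $\theta(f)$ has zero character. As $M$ is torsion-free, $\theta(f)=0$.

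\emph{The splitting.}
Let $\rho'=(\delta\omega)^{-1}\rho\colon M^-\to N$. By the previous step, there is an $E^0$-linear map $s\colon eS'\to M^-$ such that $\rho's$ is the inclusion $eS'\subseteq N$.

By Lemma \ref{lem:N}, the quotient $N/eS'$ is supported in codimension at least $2$ over the regular ring $E^0$. Since $M^-$ is free,
\[ \Ext^1_{E^0}(N/eS',M^-)=0. \]
So $s$ extends to $N$. The endomorphism $\rho's-\mathrm{id}$ of the torsion-free module $N$ factors through the torsion module $N/eS'$, and is therefore zero. Hence $N$ is a direct summand of $M^-$, so it is free. This contradicts Lemma \ref{lem:N}.
\end{proof}

\section{Odd classes for the Schur covers}\label{sec:covers}

To deduce Theorem \ref{B}, we realize both $\Gamma$ and $\Gamma_0$ as centralizers in a single cover, up to changes that do not affect evenness. We first show how to absorb additional points.

\begin{lemma}\label{lem:pad}
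Let $k\ge6$ be even. There are elements $g_1,\dots,g_5\in A_{28+k}$ of $2$-power order, with commuting lifts and no common fixed point, such that the centralizer of their lifts in $\tS_{28+k}$ has the form $\Gamma C$. Here $C\subseteq\tA_k$ is an abelian $2$-group supported on the last $k$ points, and $C$ is central in $\Gamma C$.
\end{lemma}

\begin{proof}
Write $k=8j+s$ with $j\ge0$ and $s\in\{0,6,10,12\}$. Divide the last $k$ points into sets $\Omega_1$ and $\Omega_2$ of sizes $8j$ and $s$. On the first $28$ points, let $g_1,\dots,g_4$ act as before and let $g_5$ act trivially.

Using the binary expansion of $j$, identify $\Omega_1$ with a disjoint union of groups $C_2\times C_2\times C_{2^i}$ with distinct $i\ge1$. Let $g_1,g_2,g_3$ act on each of them by translation by the three standard generators. Let $g_4$ and $g_5$ act trivially on $\Omega_1$. The centralizer $C_1$ of this action is the product of the translation groups.

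Any two elements of one of these translation groups generate a subgroup of even index. They therefore act through an even number of copies of a single orbit. It follows from \eqref{eq:rules} that $C_1$ consists of even permutations and has abelian preimage.

If $s\ne0$, let $g_5$ act on $\Omega_2$ as a product $cc'$ of disjoint cycles of lengths $(2,4)$, $(2,8)$ or $(4,8)$. Let the other $g_i$ act trivially there. The centralizer of this action is $\langle c\rangle\times\langle c'\rangle$, and by \eqref{eq:rules} the character $\kappa_{cc'}$ is the parity. Its kernel $C_2'$ is generated by $c^2$, $c'^2$ and $cc'$, and has abelian preimage. If $s=0$, put $C_2'=1$.

Orbits in different parts are non-isomorphic. So the centralizer of the $g_i$ in $\Sigma_{28+k}$ is the product of the centralizers on the three parts. Each $g_i$ is even on each part, so by \eqref{eq:rules} the lifts commute and the transgressions can be computed part by part. The characters $\kappa_{g_1},\dots,\kappa_{g_4}$ cut out $\overline\Gamma$ in the first factor, and $\kappa_{g_5}$ cuts out $C_2'$ in the last. Take $C$ to be the preimage of $C_1\times C_2'$. It commutes with $\Gamma$ by \eqref{eq:rules}.
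\end{proof}

\begin{theorem}\label{thm:odd}
The groups $\tA_{28}$ and $\tS_{28}$ are not both $7$-even. For $m\ge36$, the group $\tA_m$ is not $n$-even for any $n\ge8$, and $\tS_m$ is not $n$-even for any $n\ge9$.
\end{theorem}

\begin{proof}
The groups $\Gamma_0$ and $\Gamma$ are centralizers of a commuting $4$-tuple in $\tA_{28}$ and $\tS_{28}$. The first claim thus follows from Theorem \ref{thm:centralizer} and Proposition \ref{prop:core}.

Applied to trivial tuples, Theorem \ref{thm:centralizer} shows that evenness passes to lower heights. So it suffices to treat $n=8$ for $\tA_m$ and $n=9$ for $\tS_m$. Let $m'=2\lfloor m/2\rfloor$. Let $\underline g$ and $\underline g'$ be the tuples of Lemma \ref{lem:pad} on the first $m'$ and the first $m'-2$ points, with associated groups $C$ and $C'$. Let $t\in\tS_m$ lift the transposition $(m'-1\ \ m')$. Below, centralizers of tuples mean centralizers of their lifts. A single common fixed point does not change such a centralizer.

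\emph{Suppose that $\tS_m$ is $9$-even.}
The centralizer of the $6$-tuple $(\underline g,1)$ is $\Gamma C$. By \eqref{eq:rules}, the element $t$ commutes with the lifts of $\underline g'$, and the centralizer of the $6$-tuple $(\underline g',t)$ is $\Gamma_0C'\langle t\rangle$, in which $C'\langle t\rangle$ is central. By Theorem \ref{thm:centralizer} and Lemma \ref{lem:central}, both $\Gamma$ and $\Gamma_0$ are $3$-even. This contradicts Proposition \ref{prop:core}.

\emph{Suppose that $\tA_m$ is $8$-even.}
The centralizer of $\underline g$ in $\tA_m$ is $\Gamma_0C$, so $\Gamma_0$ is $3$-even. Put
\[ X=\{ht^{|h|}:h\in\Gamma\}. \]
If $m$ is even, the centralizer of $\underline g'$ in $\tA_m$ is $XC'$. If $m$ is odd, then $\underline g'$ has three fixed points and the centralizer is $C_3\rtimes XC'$, which has the same $2$-primary Morava $K$-theory as $XC'$. In either case $X$ is $3$-even, by Lemma \ref{lem:central}.

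Adjoin to $X$ a central element $v$ with $v^2=zt^2\in\langle z\rangle$, and call the resulting group $X^+$. Since $tht^{-1}=z^{|h|}h$ for $h\in\Gamma$, the map
\[ \Gamma\longrightarrow X^+,\qquad h\longmapsto h\,(tv^{-1})^{|h|} \]
is an injective homomorphism. Its image generates $X^+$ together with $v$. Applying Lemma \ref{lem:central} twice, we find that $X^+$ and then $\Gamma$ are $3$-even. This again contradicts Proposition \ref{prop:core}.
\end{proof}

\appendix
\section{Functions supported on symmetric tensors}\label{app}

In this appendix we prove the algebraic statement used in Lemma \ref{lem:N}. We keep $n=3$ and the notation of Section \ref{ss:lattice}. Let $Y\subseteq V\otimes V$ be the $6$-dimensional space of symmetric tensors.

\begin{lemma}\label{lem:app}
The function $4\cdot1_Y$ lies in $\cO(V)$, and it generates the ideal $\cO(V)_Y$ after localization at any prime of $R$ of height at most $1$. Moreover,
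\[ H^2_\mm\bigl(\cO(V)_Y\bigr)\ne0. \]
\end{lemma}

\begin{proof}
We first describe the localizations. Let $\pp$ be a prime of height at most $1$. If $2\notin\pp$, then all differences $x_v-x_w$ with $v\ne w$ are units in $R_\pp$. So $\cO(V)_\pp$ consists of all functions to $R_\pp$.

Otherwise $\pp=(x_u)$ for a unique $u\in V^\times$, and $2$ is a uniformizer of $R_\pp$. Then
\[ \cO(\FF_2)_\pp=\{f\colon V\to R_\pp:f(v)\equiv f(v+u)\bmod2\}. \]
This is a product of four copies of $A=\{(a,b)\in R_\pp^2:a\equiv b\bmod2\}$. Choose a basis of $V$ that begins with $u$. It identifies $\cO(V)_\pp$ with a product of copies of $A^{\otimes3}$, one for each coset of $V\otimes u$ in $V\otimes V$.

The tensor $v\otimes u$ is symmetric only for $v\in\{0,u\}$. So $Y$ meets each coset in the empty set or in a pair $\{\xi,\xi+u\otimes u\}$. On such a pair the first coordinate varies and the other two are fixed. The elements of $A$ supported at one given point are the multiples of twice its indicator function. Therefore
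\begin{equation}\label{eq:local}
(\cO(V)_Y)_\pp=4\cdot\{f\colon Y\to R_\pp:f(\xi)\equiv f(\xi+u\otimes u)\bmod2\}=4\cdot1_Y\cdot\cO(V)_\pp.
\end{equation}
A reflexive $R$-module is the intersection of its localizations at primes of height one. Applying this to the free module $\cO(V)$ gives $4\cdot1_Y\in\cO(V)$, and the first claim follows.

For the second claim, consider the linear map
\[ \FF_2^{V^\times}\longrightarrow Y,\qquad\varepsilon\longmapsto\sum_u\varepsilon_u\,u\otimes u. \]
It is surjective, and $\sum_uu\otimes u=0$. So it identifies $Y$ with the quotient of the $7$-dimensional cube by the antipodal involution $\iota$. Let $a_u$ be the function on the cube that equals $x_u$ where $\varepsilon_u=1$ and is zero elsewhere. These functions generate the $R$-algebra
\[ Q=\bigotimes_{u\in V^\times}R[a_u]/(a_u^2-x_ua_u),\qquad\iota a_u=x_u-a_u, \]
which is a free $R$-module.

At $\pp=(x_u)$, the localization $Q_\pp$ consists of the functions whose values are congruent modulo $2$ along every edge in direction $u$. At primes not containing $2$ it consists of all functions. By \eqref{eq:local}, the modules $\cO(V)_Y$ and $4\,Q^\iota$ agree at every prime of height one. Both are kernels of maps of finite free modules, so both are reflexive. Hence they are equal, and $\cO(V)_Y\cong Q^\iota$.

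Since $Q$ has depth $3$, the exact sequence
\[ 0\to Q^\iota\to Q\xrightarrow{\,1-\iota\,}Q\to Q/(1-\iota)Q\to0 \]
gives $H^2_\mm(Q^\iota)\cong H^0_\mm(Q/(1-\iota)Q)$. Fix $v\in V^\times$ and put
\[ w=1-(2/x_v)\,a_v\in Q. \]
This function takes the values $\pm1$ and satisfies $\iota w=-w$. For every $u$ we have $(1-\iota)(a_uw)=x_uw$, so $\mm w\subseteq(1-\iota)Q$.

On the other hand, every element of $Q$ is constant modulo $\mm$. So every element of $(1-\iota)Q$ takes its values in $\mm$, and $w\notin(1-\iota)Q$. Thus $w$ defines a non-zero class in $H^0_\mm(Q/(1-\iota)Q)$.
\end{proof}

\end{document}
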